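# Opposing adjacencies, one at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brignall, Jelínek, Kynčl and Marchant proved that the principal Möbius function vanishes on every permutation that has both an up-adjacency and a down-adjacency. The known proofs handle the two adjacencies simultaneously. We separate them. Comparing the first entry of a permutation with the last gives a splitting $\mu=f-g$, where one up-adjacency forces $f=0$ and one down-adjacency forces $g=0$. The proof takes a few lines and uses only the definition of $\mu$. The same idea shows that the order complex of the interval is collapsible.

## 1. Introduction

All permutations are non-empty. We write $\lambda\preceq\pi$ if some subsequence of $\pi$, called an *occurrence* of $\lambda$, is order-isomorphic to $\lambda$. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. The *principal Möbius function* $\mu(\pi)=\mu(1,\pi)$ is defined by the recursion

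$$\sum_{\lambda\preceq\pi}\mu(\lambda)=[n=1]\qquad\text{for all }\pi=\pi_1\cdots\pi_n. \tag{1}$$

Two entries $\pi_i,\pi_{i+1}$ form an *up-adjacency* if $\pi_{i+1}=\pi_i+1$, and a *down-adjacency* if $\pi_{i+1}=\pi_i-1$.

**Theorem 1** ([1, 2]). *If $\pi$ has an up-adjacency and a down-adjacency, then $\mu(\pi)=0$.*

This is the main theorem of Brignall, Jelínek, Kynčl and Marchant [2]. It implies that, asymptotically, $\mu$ vanishes on a proportion at least $(1-1/e)^2$ of all permutations.

**Previous proofs.** I know of three; see also Marchant's thesis [6].

- Brignall and Marchant [1] use inclusion–exclusion over five subsets of the interval below $\pi$.
- The first proof in [2, §3], the shortest of the three, takes a minimal counterexample and deletes two families of zeros from the interval. It shows that the remainder is "diamond-tipped", and applies a lemma about such posets.
- The second proof in [2, §3] uses Möbius inversion and sign-reversing involutions on normal embeddings.

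All three rest on a four-term cancellation among the permutations obtained by shrinking neither, one or both of the adjacencies.

**What is new.** The new idea is the splitting (2) below. It reduces Theorem 1 to a statement about a *single* adjacency, which follows by subtracting one equation from another. The four-term cancellation disappears, and no intersections of intervals, auxiliary posets or preliminary lemmas are needed. From [1, 2] we keep one observation: a pattern that is lost when an adjacency is shrunk has an adjacency of the same kind.

Section 2 is the entire proof. The other sections are supplements. Section 3 derives the density bound without quoting enumerative results. Section 4 strengthens Theorem 1 to a collapsibility statement, which I have not found in the literature.

## 2. Proof of Theorem 1

Define functions $f$ and $g$ on permutations by the recursions

$$\sum_{\lambda\preceq\pi}f(\lambda)=[\pi_1\le\pi_n],\qquad\qquad \sum_{\lambda\preceq\pi}g(\lambda)=[\pi_1<\pi_n], \tag{2}$$

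where $n$ is the length of $\pi$. The right-hand sides differ by $[\pi_1=\pi_n]=[n=1]$, so $\mu=f-g$ by (1). It therefore suffices to prove:

> **(a)** If $\pi$ has an up-adjacency, then $f(\pi)=0$.
>
> **(b)** If $\pi$ has a down-adjacency, then $g(\pi)=0$.

We prove (a) by induction on $n$. Deleting either entry of the up-adjacency leaves the same pattern $\pi'$. The right-hand side of the recursion for $f$ is the same for $\pi$ and $\pi'$: if $n\ge3$ we can delete an entry that is neither first nor last, and if $n=2$ then $\pi=12$ and $\pi'=1$ both give $1$. Subtracting the two equations gives

$$\sum_{\lambda\preceq\pi,\ \lambda\not\preceq\pi'}f(\lambda)=0 .$$

An occurrence in $\pi$ of any $\lambda$ in this sum must use both entries of the adjacency, so $\lambda$ has an up-adjacency. By induction, every term other than $f(\pi)$ is zero. Hence $f(\pi)=0$.

The proof of (b) is the same, except that for $n=2$ the permutations $\pi=21$ and $\pi'=1$ both give $0$. ∎

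For illustration, here are the first values.

| $\pi$ | 1 | 12 | 21 | 123 | 132 | 213 | 231 | 312 | 321 |
|---|---|---|---|---|---|---|---|---|---|
| $f$ | 1 | 0 | −1 | 0 | 1 | 1 | 0 | 0 | 0 |
| $g$ | 0 | 1 | 0 | 0 | 0 | 0 | −1 | −1 | 0 |
| $\mu=f-g$ | 1 | −1 | −1 | 0 | 1 | 1 | 1 | 1 | 0 |

## 3. The density of zeros

In [2] the density bound is deduced from Theorem 1 and two quoted asymptotic enumerations. For completeness we prove it directly, by the classical method of binomial moments.

**Corollary 2.** *For a uniformly random permutation $\pi$ of length $n$,*

$$\Pr(\mu(\pi)=0)\ \ge\ \left(1-\frac1e\right)^2-\frac{25}{n}.$$

*Proof.* Let $X$ and $Y$ count the up-adjacencies and down-adjacencies of $\pi$. Fix $a,b\ge1$ and put $k=a+b$.

Prescribe distinct positions $i_1,\dots,i_a,j_1,\dots,j_b\in\{1,\dots,n\}$, and require an up-adjacency to start at each $i_r$ and a down-adjacency at each $j_s$. This is impossible if one of the positions is $n$, or if $|i_r-j_s|=1$ for some $r,s$. Call such a choice *bad*. Every other choice is satisfied by exactly $(n-k)!$ permutations, as one sees by shrinking each prescribed monotone block to one entry.

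For $k\le n$ there are $n!/(n-k)!$ choices in all. Hence

$$\mathbb E\binom Xa\binom Yb=\frac{1-\varepsilon_{a,b}}{a!\,b!},$$

where $\varepsilon_{a,b}$ is the proportion of bad choices. For $k>n$ the formula holds with $\varepsilon_{a,b}=1$. In a random choice, a given position equals $n$ with probability $1/n$, and two given positions differ by $1$ with probability $2/n$. So in all cases

$$0\le\varepsilon_{a,b}\le\frac{a+b+2ab}{n}.$$

Since $[X\ge1]=\sum_{a\ge1}(-1)^{a-1}\binom Xa$, and likewise for $Y$,

$$\Pr(X\ge1,\ Y\ge1)=\sum_{a,b\ge1}(-1)^{a+b}\,\frac{1-\varepsilon_{a,b}}{a!\,b!}.$$

This differs from $(1-1/e)^2$ by at most

$$\frac1n\sum_{a,b\ge1}\frac{a+b+2ab}{a!\,b!}=\frac{4e^2-2e}{n}<\frac{25}{n}.$$

Now apply Theorem 1. ∎

## 4. A topological strengthening

The *order complex* $\Delta(1,\pi)$ has as its faces the totally ordered subsets of $\{\lambda:1\prec\lambda\prec\pi\}$. By Hall's theorem, its reduced Euler characteristic is $\mu(\pi)$ for $\pi\neq1$ [7, §3.8]. The following result therefore strengthens Theorem 1.

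**Theorem 3.** *If $\pi$ has an up-adjacency and a down-adjacency, then $\Delta(1,\pi)$ is collapsible, and in particular contractible.*

We use the basic criterion of Forman's discrete Morse theory [3], in the form given in [5, Theorem 11.13]. Let $M$ be an involution on all faces of a finite simplicial complex, including the empty face, that always adds or removes one vertex. A *cycle* is a sequence of faces $C_0,C_1,\dots,C_m=C_0$ of equal size, with $m\geq2$ and

$$C_t\subset M(C_t)\supset C_{t+1}\ne C_t\qquad(0\le t<m).$$

If there is no cycle, then the complex collapses to the vertex $M(\emptyset)$.

Our involution combines two copies of the standard matching attached to a closure operator (see Kozlov [4]). The comparison of first and last entries decides which copy to use.

*Proof.* Say that a permutation *falls* if its first entry is greater than its last, and *rises* if its first entry is smaller than its last. Let $u(\lambda)$ be obtained from $\lambda$ by shrinking each maximal run of consecutive entries $v,v+1,\dots,v+r$ to one entry. This map has three properties.

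1. *The permutation $u(\lambda)$ has no up-adjacency.* Otherwise two maximal runs would join into one.
2. *If $\rho\preceq\lambda$ and $\rho$ has no up-adjacency, then $\rho\preceq u(\lambda)$.* Indeed, an occurrence of $\rho$ uses at most one entry of each run.
3. *The permutation $u(\lambda)$ falls if and only if $\lambda$ falls.* If the first and last entries lie in different runs, their order is preserved. Otherwise $\lambda$ is increasing and $u(\lambda)=1$.

The symmetric statements hold for decreasing runs, down-adjacencies and rising permutations.

*The involution.* Adjoin $\pi$ to every face, so that faces become chains $C=\{\lambda_1\prec\dots\prec\lambda_k=\pi\}$ with $\lambda_1\ne1$.

Suppose that $\lambda_1$ falls. Let the *pivot* $p$ be the lowest member of $C$ that has an up-adjacency; it exists because $\pi$ has one. Put $q=u(p)$. Define $M(C)$ by removing $q$ from $C$ if it is present, and inserting it otherwise.

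By properties 1 and 2, we have $q\prec p$, and every member of $C$ below $p$ is contained in $q$. Also $q\ne1$: either $\lambda_1\preceq q$, or $p=\lambda_1$ and $q$ falls by property 3. So $M(C)$ is again a face. Its lowest member can differ from $\lambda_1$ only by an exchange of $p$ and $q$, so it still falls. Its pivot is still $p$, by property 1. Hence $M(M(C))=C$.

If $\lambda_1$ rises, define $M(C)$ symmetrically, using down-adjacencies.

*There is no cycle.* Let $s(C)$ count the indices $i$ for which exactly one of $\lambda_i,\lambda_{i+1}$ falls. Removing a member cannot increase $s$. Also $s(M(C))=s(C)$, because $q$ sits directly below $p$, and the two either both fall or both rise. So $s$ is constant along any cycle. Every chain ends at $\pi$, so the parity of $s$ determines whether its lowest member falls. Thus all chains of a cycle use the same kind of adjacency.

Let $p$ be the pivot of $C_t$, and write $M(C_t)=C_t\cup\{q\}$. Then $C_{t+1}$ is obtained from $M(C_t)$ by removing some $x\ne q$. If $x\ne p$, then $C_{t+1}$ has pivot $p$ and contains $q$. This gives $M(C_{t+1})\subset C_{t+1}$, which is impossible in a cycle. So every step replaces $p$ by the shorter permutation $q$. The total length of the members strictly decreases, and the sequence cannot return to $C_0$. ∎
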